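\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sympl}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\ImH}{\mathrm{Im}\,\HH}
\newcommand{\schi}{\hat{\chi}_2}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title[Irreducible $\SO(3)$ structures]{On the existence and the homotopy
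classification of irreducible $\SO(3)$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R15; Secondary 53C10, 55S35, 57R25}

\begin{abstract}
Let $\SO(3)_\ir\subset\SO(5)$ be the image of the irreducible
$5$-dimensional representation. We prove that a closed, connected, oriented
$5$-manifold has an $\SO(3)_\ir$ structure if and only if $w_4$ vanishes,
$p_1$ is divisible by five and the mod $2$ semi-characteristic is zero. This
confirms a conjecture of Agricola, Becker-Bender and Friedrich, which had been
claimed to fail for non-spin manifolds. We also determine the number of
homotopy classes of these structures on every closed $5$-manifold.
\end{abstract}
\maketitle

\section{Introduction}\noindent
The group $\SO(3)$ acts irreducibly on the space $S^2_0(\R^3)\cong\R^5$ of
trace-free symmetric matrices, and so defines a subgroup
$\SO(3)_\ir\subset\SO(5)$. In this paper we decide which $5$-manifolds $M$
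admit a reduction of the frame bundle to this subgroup, and we count the
reductions up to homotopy when $M$ is closed. The model example is the
symmetric space $\SU(3)/\SO(3)$, and the local geometry was developed by
M.~Bobie\'nski and P.~Nurowski \cite{BN}.

For the standard subgroup $\SO(3)_\st\subset\SO(5)$, the existence problem
was solved by E.~Thomas and M.~Atiyah \cite{Th,At70}. The obstructions are
$w_4(M)$ and the real semi-characteristic $k(M)$. Bobie\'nski \cite{Bo} had the
idea of comparing the obstruction theories of the two subgroups, but
I.~Agricola, J.~Becker-Bender and Th.~Friedrich \cite{ABF} showed that his
criterion fails for $\SU(3)/\SO(3)$. They proved that an $\SO(3)_\ir$
structure forces $w_4(M)=0$ and $p_1(M)\in 5H^4(M;\Z)$, and conjectured that
the remaining obstruction is the mod $2$ semi-characteristic $\schi(M)$.
P.~Konstantis \cite{Ko15} proved this for spin manifolds. For non-spin
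manifolds without elements of order four in $H^4(M;\Z)$, the same paper
asserts that there is no further obstruction, and derives a counterexample to
the conjecture.

The first part of this paper shows that the conjecture is true. For every
closed, connected, oriented $5$-manifold, the conditions
\[
w_4(M)=0,\qquad p_1(M)\in 5H^4(M;\Z),\qquad \schi(M)=0
\]
are necessary and sufficient. In particular, the non-spin statements of
\cite{Ko15} are incorrect, and we locate the error in
Remark~\ref{rem:error}. The proof takes up Bobie\'nski's comparison and shows
that the two secondary obstructions differ by $w_2w_3$. We also determine
which rank three bundles arise from $\SO(3)_\ir$ structures, and we treat open
manifolds and circle bundles over simply connected $4$-manifolds.

The second part contains the classification. If the three conditions hold,
the number of homotopy classes of $\SO(3)_\ir$ structures is
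\[
|H^3(M;\Z_{10})|\cdot|H^4(M;\Z_2)|\cdot
\begin{cases}4&\text{if }w_3(M)=0,\\ 2&\text{if }w_3(M)\neq0.\end{cases}
\]
To prove this, we attach a spin surface in $M$ to each gauge transformation.
The dependence on $w_3(M)$ comes from the parity of a theta characteristic on
a threefold branched cover of such a surface. Describing homotopy classes by
singular loci is a classical method, see \cite{Kos}. It was applied to
quaternionic line bundles over spin $5$-manifolds in \cite{Ko21}.

\section{General remarks on the two embeddings}\noindent
Throughout, $M$ is a smooth, connected, oriented $5$-manifold. We fix a
Riemannian metric, whose choice is irrelevant up to homotopy, and denote by
$\mathcal R$ the bundle of oriented orthonormal frames. Standard and irreducible
$\SO(3)$ structures are the sections of the associated bundles whose fibres
are, respectively, the Stiefel manifold and the Berger space,
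\[
V_{5,2}=\SO(5)/\SO(3)_\st,\qquad X^7=\SO(5)/\SO(3)_\ir .
\]
Thus an $\SO(3)_\st$ structure is a tangent $2$-frame field. An $\SO(3)_\ir$
structure $s$ amounts to an oriented Euclidean bundle $E$ of rank three and an
orientation preserving isometry $\varphi:S^2_0(E)\to TM$. The computation in
\cite[Thm.~3.2]{ABF} gives, for such a bundle $E$ over any base,
\begin{equation}\label{eq:classes}
w(S^2_0(E))=w(E),\qquad p_1(S^2_0(E))=5\,p_1(E).
\end{equation}
Both embeddings $\SO(3)\to\SO(5)$ are isomorphisms on $\pi_1$. By
\cite[Lemma 3.2 and its proof]{ABF}, they induce multiplication by $2$ and by
$10$, respectively, on $\pi_3=\Z$, and both induce the zero map on
$\pi_4=\Z_2$. The exact homotopy sequences therefore give the following.

\begin{lem}\label{lem:homotopy}
The spaces $V_{5,2}$ and $X^7$ are $2$-connected, with $\pi_3(V_{5,2})=\Z_2$
and $\pi_3(X^7)=\Z_{10}$. The projections map $\pi_4(\SO(5))=\Z_2$
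isomorphically onto $\pi_4(V_{5,2})$ and onto $\pi_4(X^7)$.
\end{lem}

Let $M$ be closed. We choose a cell decomposition with one $5$-cell, write
$M^{(i)}$ for its skeleta, and fix a closed disc $D$ inside the $5$-cell. The
manifold $M^\circ:=M\setminus\mathrm{int}\,D$ deformation retracts onto
$M^{(4)}$. Consider a bundle over $M$ with fibre $\SO(5)$, $V_{5,2}$ or $X^7$.
After trivializing it over $D$, a section over $M^\circ$ gives a map from
$\partial D=S^4$ to the fibre. Its homotopy class is the \emph{index} of the
section, $\ind\in\Z_2$. The index vanishes exactly when the section extends over
$M$.

The two semi-characteristics of $M$ are
\[
k(M):=\sum_{i=0}^2\dim H_i(M;\R)\bmod 2,\qquad
\schi(M):=\sum_{i=0}^2\dim H_i(M;\Z_2)\bmod 2 .
\]
Besides ordinary obstruction theory \cite{St}, we use two classical results
about them. Neither has a spin hypothesis.

\begin{thm}[{\cite[Thm.~5.1]{At70}, see also \cite{AD}}]\label{thm:atiyah}
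If $M$ is closed, every tangent $2$-frame field on $M^\circ$ has index $k(M)$.
\end{thm}

\begin{thm}[{\cite{LMP}}]\label{thm:lmp}
If $M$ is closed, then $k(M)-\schi(M)=\langle w_2(M)w_3(M),[M]\rangle$.
\end{thm}

We shall also need $W:=\SU(3)/\SO(3)$. It is a simply connected, non-spin
rational homology sphere with $H_2(W;\Z)=\Z_2$, and its isotropy
representation defines an $\SO(3)_\ir$ structure, see \cite[Example~3.1]{ABF}.
In particular, $k(W)=1$, $\schi(W)=0$ and $w_2(W)w_3(W)\ne0$.

\section{Necessary and sufficient existence conditions}

\begin{thm}[Existence]\label{thm:exist}
A closed, connected, oriented $5$-manifold $M$ has an $\SO(3)_\ir$ structure
if and only if
\begin{enumerate}
\item $w_4(M)=0$,
\item $p_1(M)$ is divisible by five in $H^4(M;\Z)$,
\item $\schi(M)=0$.
\end{enumerate}
In this case, every $\SO(3)_\ir$ structure on $M^\circ$ extends over $M$. If
$M$ is instead non-compact or has non-empty boundary, conditions $(1)$ and
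$(2)$ alone are necessary and sufficient.
\end{thm}

The proof requires two lemmas and an index formula. The first lemma is known
\cite{Bo,Ko15}, and we include its short proof.

\begin{lem}\label{lem:primary}
An $\SO(3)_\ir$ structure exists over the $4$-skeleton of $M$ if and only if
$(1)$ and $(2)$ hold.
\end{lem}
\begin{proof}
The only obstruction is the pull-back of a universal class
$o\in H^4(B\SO(5);\Z_{10})$. Up to sign, $o$ is the transgression of the
fundamental class in $H^3(X^7;\Z_{10})$ for the fibration
$X^7\to B\SO(3)\to B\SO(5)$. For $p=2,5$, the Serre exact sequence
\[
\Z_p=H^3(X^7;\Z_p)\longrightarrow H^4(B\SO(5);\Z_p)\longrightarrow
H^4(B\SO(3);\Z_p)
\]
shows that $o\bmod p$ spans the kernel of the second map. By
\eqref{eq:classes}, this kernel contains the non-zero class $w_4$ if $p=2$,
and the non-zero class $p_1\bmod5$ if $p=5$. So the two components of $o$ are
non-zero multiples of these classes. Finally, $p_1(M)$ reduces to zero mod $5$
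exactly when it is divisible by five.
\end{proof}

\begin{lem}\label{lem:universal}
Let $E$ be an oriented rank three bundle over a closed $M$. Then $S^2_0(E)$
has a $2$-frame field $v$ over $M^\circ$ with
$\ind(v)=\langle w_2(E)w_3(E),[M]\rangle$.
\end{lem}
\begin{proof}
Let $\mathcal E$ be the universal bundle over the CW complex $B\SO(3)$. The
primary obstruction to a $2$-frame field in $S^2_0(\mathcal E)$ is $w_4$,
which vanishes by \eqref{eq:classes}. Fix, once and for all, a $2$-frame field
$v_0$ over the $4$-skeleton. Its obstruction cocycle defines a class
\[
\vartheta\in H^5(B\SO(3);\pi_4(V_{5,2}))=H^5(B\SO(3);\Z_2)=\{0,\,w_2w_3\}.
\]
Choose a classifying map $f$ of $E$ that sends $M^\circ$ into the
$4$-skeleton, and put $v:=f^*v_0$. Naturality of the obstruction gives
$\ind(v)=\langle f^*\vartheta,[M]\rangle$.

To identify $\vartheta$, apply this construction to $W$ and a bundle $E$ with
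$S^2_0(E)\cong TW$. Then $v$ is a tangent $2$-frame field, so
$\ind(v)=k(W)=1$ by Theorem~\ref{thm:atiyah}. Hence $\vartheta\neq0$, that is,
$\vartheta=w_2w_3$.
\end{proof}

\begin{prop}[Index formula]\label{prop:index}
Let $M$ be closed and let $s=(E,\varphi)$ be an $\SO(3)_\ir$ structure on
$M^\circ$. Then $E$ extends over $M$. For any extension, regard $\varphi$ as a
section over $M^\circ$ of the bundle of orientation preserving isometries
$S^2_0(E)\to TM$. Then
\[
\ind(s)=\ind(\varphi)=\schi(M).
\]
\end{prop}
\begin{proof}
The bundle $E|_{\partial D}$ is classified by an element of $\pi_3(\SO(3))$.
Its image in $\pi_3(\SO(5))$ classifies the trivial bundle $TM|_{\partial D}$.
Since the map on $\pi_3$ is injective, $E|_{\partial D}$ is trivial and $E$
extends.

Fix an extension and trivialize $E$ and $TM$ over $D$. Then
$\varphi|_{\partial D}$ is a map $A:S^4\to\SO(5)$, and $s|_{\partial D}$ is
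its projection to $X^7$. Lemma~\ref{lem:homotopy} gives
$\ind(s)=\ind(\varphi)$.

Now let $v$ be the field of Lemma~\ref{lem:universal}. Then $\varphi(v)$ is a
tangent $2$-frame field on $M^\circ$, equal to $x\mapsto A(x)v(x)$ on
$\partial D$. The action $\SO(5)\times V_{5,2}\to V_{5,2}$ induces on $\pi_4$
the sum of the maps induced by the projection $\SO(5)\to V_{5,2}$ and by the
identity. Hence Theorem~\ref{thm:atiyah} and Lemma~\ref{lem:homotopy} yield
\[
k(M)=\ind(\varphi(v))=\ind(\varphi)+\langle w_2(E)w_3(E),[M]\rangle .
\]
Restriction from $M$ to $M^\circ$ is injective on cohomology in degrees at
most four. So $w_i(E)=w_i(M)$ for $i=2,3$ by \eqref{eq:classes}, and
Theorem~\ref{thm:lmp} gives $\ind(\varphi)=\schi(M)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:exist}$]
Let $M$ be closed. By Lemma~\ref{lem:primary}, conditions (1) and (2) are
equivalent to the existence of a structure on $M^\circ$. By
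Proposition~\ref{prop:index}, any such structure extends if and only if (3)
holds. If $M$ is not closed, it has the homotopy type of a complex of
dimension at most four, so the primary obstruction is the only one.
\end{proof}

\begin{exa}
The three conditions are independent. The manifold
$\R\mathbb P^5\#(S^2\times S^3)$ violates only (1), the manifold
$S^1\times(\C\mathbb P^2\#\C\mathbb P^2)$ only (2), and $S^5$ only (3).
\end{exa}

A closed $M$ has an $\SO(3)_\st$ structure exactly when $w_4(M)=0$ and
$k(M)=0$. Together with Theorem~\ref{thm:lmp}, this gives the precise relation
between the two kinds of structure.

\begin{cor}\label{cor:compare}
Let $M$ be closed and satisfy $(1)$ and $(2)$. If $w_2(M)w_3(M)=0$, then $M$
has either both kinds of $\SO(3)$ structure or neither. If
$w_2(M)w_3(M)\ne0$, it has exactly one kind.
\end{cor}

For simply connected closed manifolds, (1) and (2) hold by Poincar\'e duality.

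\begin{cor}\label{cor:simply}
A closed, simply connected $5$-manifold has an $\SO(3)_\ir$ structure if and
only if $\dim H_2(M;\Z_2)$ is odd.
\end{cor}

\begin{exa}\label{exa:circle}
Let $\pi:M\to Y$ be a principal circle bundle with Euler class $e$ over a
closed, simply connected $4$-manifold. Then $TM\cong\pi^*TY\oplus\R$. The Gysin
sequence shows that $\schi(M)\equiv\chi(Y)\bmod 2$. It also shows that $\pi^*$
is injective on $H^4(Y;\Z_5)$ if $e$ is divisible by five, and zero otherwise.
Moreover, $w_4(Y)$ evaluates to $\chi(Y)\bmod2$, and $p_1(Y)$ evaluates to
$3\,\mathrm{sign}(Y)$. Hence $M$ has an $\SO(3)_\ir$ structure if and only if
\[
\chi(Y)\text{ is even}\qquad\text{and}\qquad
\mathrm{sign}(Y)\cdot e\equiv0 \bmod 5 .
\]
\end{exa}

\begin{NB}\label{rem:error}
Theorem~\ref{thm:exist} contradicts Theorem 1.4(b), Corollary 1.5(b) and
Proposition 1.8 of \cite{Ko15}. For instance, $W\#W$ is simply connected and
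non-spin, but has no $\SO(3)_\ir$ structure. The proposed counterexample to
the conjecture is a circle bundle over the cubic surface, whose Euler
characteristic is $9$. By Example~\ref{exa:circle}, it has no such structure
either.

Those statements rest on \cite[Thm.~3.1]{Ko15}, which is attributed there to
\cite{CV}. It says that, over a closed non-spin $M$ without elements of order
four in $H^4(M;\Z)$, oriented rank five bundles are determined by $w_2$, $w_4$
and $p_1$. In this form the assertion is false, independently of our results.
Indeed, write $TW\cong S^2_0(E)$. The bundles $TW$ and $E\oplus\R^2$ have the
same $w_2$, and $H^4(W;\Z)=H^4(W;\Z_2)=0$. They are not isomorphic, because
$k(W)=1$ excludes a tangent $2$-frame field. The spin case
\cite[Thm.~1.4(a)]{Ko15} is not affected.
\end{NB}

The index formula also determines the bundles $E$ that occur. Let
$q(\xi)\in H^4(M;\Z)$ be the spin characteristic class of a stable bundle
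$\xi$ with $w_1=w_2=0$. It is additive, independent of the spin structure, and
satisfies $2q=p_1$, see \cite[Section~2]{CCV}. Since $q:B\Spin\to K(\Z,4)$ is
$8$-connected, $\xi$ is stably trivial over $M$ exactly when $q(\xi)=0$. The
next statement sharpens \cite[Remark~3.1]{ABF}, where a stable isomorphism is
obtained in the absence of $2$-torsion.

\begin{cor}\label{cor:bundles}
Let $E$ be an oriented rank three bundle over a closed $M$. Then
$S^2_0(E)\cong TM$ if and only if
\[
w_2(E)=w_2(M),\qquad q(TM-E)=2\,p_1(E),\qquad \schi(M)=0 .
\]
In particular, a complex line bundle $L$ satisfies
$TM\cong\R\oplus L\oplus L^2$ if and only if $c_1(L)\equiv w_2(M)\bmod 2$,
$q(TM-L)=2\,c_1(L)^2$ and $\schi(M)=0$.
\end{cor}
\begin{proof}
The group $H^4(B\SO(3);\Z)$ is torsion-free, so \eqref{eq:classes} gives
$q(S^2_0(E)-E)=2p_1(E)$. The first two conditions therefore say that
$S^2_0(E)$ and $TM$ are stably isomorphic. If so, they are isomorphic over
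$M^\circ$, which has the homotopy type of a $4$-complex. As the rank is odd,
the isomorphism can be taken to preserve orientations. The first claim now
follows from Proposition~\ref{prop:index}. For the second, take
$E=\R\oplus L$.
\end{proof}

\section{Homotopy classes of structures and their number}\noindent
In this section $M$ is closed and has an $\SO(3)_\ir$ structure $s_0$. Let
$\mathcal S(M)$ be the set of homotopy classes of sections of
$\mathbf X:=\mathcal R\times_{\SO(5)}X^7$. The primary difference with $s_0$
is a map
\[
d:\ \mathcal S(M)\longrightarrow H^3(M;\Z_{10}).
\]
Two structures have the same image exactly when they are homotopic over
$M^{(3)}$.

\begin{thm}[Classification]\label{thm:count}
The map $d$ is surjective. Each of its fibres has $4\,|H^4(M;\Z_2)|$ elements
if $w_3(M)=0$, and $2\,|H^4(M;\Z_2)|$ elements if $w_3(M)\neq0$.
\end{thm}

The proof gives a more precise description. The group of affine functions
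$H^1(M;\Z_2)\to\Z_2$ acts on each fibre of $d$ with exactly two orbits. The
action is free if $w_3(M)=0$. Otherwise, every stabilizer consists of the two
constant functions.

\subsection{Conventions on spin structures}
For oriented bundles $A$ and $B$, a \emph{relative spin structure} $A\sim B$
is a spin structure on the virtual bundle $A-B$. Relative spin structures can
be composed, and a common summand of $A$ and $B$ can be cancelled.

Suppose that $A$ and $B$ are associated with a principal bundle with connected
group $\Gamma$, through representations that induce the same map
$\pi_1(\Gamma)\to\pi_1(\SO)$. Then there is a \emph{canonical} structure
$A\sim B$, pulled back from the unique one over the simply connected space
$B\Gamma$. By this uniqueness, canonical structures are compatible with
composition and with reduction to connected subgroups. Spin structures on a
complex virtual bundle correspond to square roots of its determinant. For a
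complex line bundle $L$, the canonical structure $L^3\sim L$ corresponds to
the root $L$ of $L^2$.

Let $\Arf:\Omega_2^{\Spin}\to\Z_2$ be the isomorphism. On a product of two
spin circles it equals $1$ exactly when both circles are non-bounding. A spin
structure on a closed Riemann surface $\Sigma$ corresponds to a holomorphic
square root $S$ of the canonical bundle $\omega_\Sigma$, and by \cite{At71}
\begin{equation}\label{eq:arf}
\Arf(\Sigma,S)=h^0(\Sigma,S)\bmod 2 .
\end{equation}
Changing the spin structure by $\lambda\in H^1(\Sigma;\Z_2)$ replaces $S$ by
its tensor product $S_\lambda$ with the corresponding flat line bundle.

\subsection{The spin surface of a gauge transformation}
We identify $\SO(5)=\Sympl(2)/{\pm1}$ and $\SO(3)=\Sympl(1)/{\pm1}$. The
irreducible embedding lifts to an embedding $\varrho:\Sympl(1)\to\Sympl(2)$.
In a suitable basis,
\[
\varrho(\zeta)=\diag(\zeta,\zeta^3)\qquad\text{for }
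\zeta\in\mathrm U(1)\subset\C\subset\HH .
\]
Let $\mathbf G:=\mathcal R\times_{\SO(5)}\Sympl(2)$ be the bundle of groups
defined by conjugation, and let $\G$ be its group of continuous sections.
Since $X^7=\Sympl(2)/\varrho(\Sympl(1))$, the bundle $\mathbf G$ acts
fibrewise transitively on $\mathbf X$. Hence $\pi_0(\G)$ acts on
$\mathcal S(M)$. Recall that $\Sympl(2)$ is $2$-connected, with $\pi_3=\Z$ and
$\pi_4=\pi_5=\Z_2$.

Consider the quaternionic analogue of the Maslov cycle,
\[
Z:=\{g\in\Sympl(2):\ \dim_\HH\ker(g+1)=1\}.
\]
The map $g\mapsto K:=\ker(g+1)$ makes $Z$ a bundle over $\HH\mathbb P^1$ with
fibre $\Sympl(1)\setminus\{-1\}$. So $Z$ is a conjugation invariant
submanifold of codimension three, with closure $\bar Z=Z\cup\{-1\}$. At
$\diag(-1,u)$, $u\ne-1$, its left translated tangent space consists of the
matrices in $\spl(2)$ with vanishing upper left entry. Therefore the normal
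space at $g\in Z$ is the Lie algebra $\spl(K)\cong\ImH$, which is oriented by
its bracket. The Cayley transform identifies $\Sympl(2)\setminus\bar Z$
equivariantly with $\spl(2)$, sending $1$ to $0$. We shall also use the
conjugation equivariant homeomorphism
\[
\kappa:\ \ImH\cup\{\infty\}\longrightarrow\Sympl(1),\qquad
\kappa(x)=(x+1)(x-1)^{-1}.
\]
It satisfies $\kappa(\infty)=1$ and $\kappa(x)=-\exp(2x)+O(|x|^2)$ near $0$.

Call $g\in\G$ \emph{generic} if it avoids $-1$, and is smooth and transverse
to the subbundle with fibre $Z$ near the preimage $\Sigma_g$ of that
subbundle. As $\dim\Sympl(2)=10$, sections and homotopies can be made generic
by a small perturbation. For generic $g$, the set $\Sigma_g$ is a closed
oriented surface with normal bundle $\nu\cong\spl(K)$.

Over $\Sigma_g$, the lines $K$ reduce $\mathcal R$ to
$\Gamma=(\Sympl(1)\times\Sympl(1))/{\pm1}$. The generator of $\pi_1(\Gamma)$
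is a path from $(1,1)$ to $(-1,-1)$. It gives a non-trivial loop both in
$\SO(5)$ and in $\SO(\spl(K))$. So we have a canonical structure
\begin{equation}\label{eq:spin}
T\Sigma_g\oplus\nu\ =\ TM|_{\Sigma_g}\ \sim\ \spl(K)\ \cong\ \nu ,
\end{equation}
and cancelling $\nu$ gives a spin structure $\sigma_g$ on $\Sigma_g$. Define
\[
z(g):=[\Sigma_g]\in H_2(M;\Z),\qquad
a(g)(\lambda):=\Arf(\Sigma_g,\sigma_g+\lambda|_{\Sigma_g})
\quad\text{for }\lambda\in H^1(M;\Z_2).
\]

\begin{lem}\label{lem:gauge}
The maps $z$ and $a$ are homomorphisms on $\pi_0(\G)$. The kernel $F$ of $z$
consists of the classes of sections equal to $1$ over $M^{(3)}$. The map $a$
is an isomorphism from $F$ onto the group of affine functions
$H^1(M;\Z_2)\to\Z_2$. In particular, $|F|=2\,|H^4(M;\Z_2)|$.
\end{lem}
\begin{proof}
Applied to a generic homotopy, the construction gives a spin bordism in
$M\times[0,1]$. So $z$ and $a$ are homotopy invariant.

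Given $g$ and $g'$, we may assume by general position that $\Sigma_g$ and
$\Sigma_{g'}$ are disjoint. Multiply the Cayley coordinate of $g$ on
$M\setminus\Sigma_g$ by a cut-off function that equals $1$ near $\Sigma_g$.
This deforms $g$ to a section equal to $1$ outside a small neighbourhood of
$\Sigma_g$, without changing the spin surface. Do the same for $g'$. The spin
surface of $gg'$ is then the disjoint union of those of $g$ and $g'$, which
proves additivity.

The generator $u\mapsto\diag(u,1)$ of $\pi_3(\Sympl(2))$ meets $\bar Z$
transversally in one point, and the complement of $\bar Z$ contracts
equivariantly to $1$. Hence the primary difference cocycle of $g$ and $1$
counts the intersections of the $3$-cells with $\Sigma_g$. Its class in
$H^3(M;\Z)$ is thus Poincar\'e dual to $\pm z(g)$. This gives the description
of $F$. The remaining differences lie in $H^4(M;\pi_4(\Sympl(2)))$ and
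$H^5(M;\pi_5(\Sympl(2)))$, so
\[
|F|\ \le\ |H^4(M;\Z_2)|\cdot|H^5(M;\Z_2)|\ =\ 2\,|H_1(M;\Z_2)| .
\]
The right-hand side is the number of affine functions. It therefore suffices
to show that each affine function lies in $a(F)$.

Represent a class in $H_1(M;\Z_2)$ by an embedded circle $\gamma$, and
trivialize $\mathcal R$ over a neighbourhood $\gamma\times\R^4$. This
neighbourhood contains the null-homologous torus $\Sigma=\gamma\times S^1$.
A normal framing identifies a tubular neighbourhood of $\Sigma$ with
$\Sigma\times\ImH$. Let $g$ be $\diag(\kappa(x),1)$ there, where $x\in\ImH$,
and $1$ elsewhere. Then $\Sigma_g=\Sigma$, so $[g]\in F$. By twisting the
framing with maps $\Sigma\to\SO(2)\subset\SO(3)$, we obtain all four spin
structures on $\Sigma$. The two that are non-bounding on the factor $S^1$ give
the functions $\lambda\mapsto\lambda(\gamma)$ and
$\lambda\mapsto1+\lambda(\gamma)$.
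\end{proof}

\subsection{Gauge transformations that preserve a structure}
For a structure $s=(E,\varphi)$, let $\mathbf H_s\subset\mathbf G$ be its
fibrewise stabilizer and $\G_s\subset\G$ the group of sections of
$\mathbf H_s$. The bundle $\mathbf H_s$ has fibre $\Sympl(1)$, included in
$\Sympl(2)$ by $\varrho$. It is the unit sphere bundle of $\R\oplus E$. The
next lemma is the main step of the classification.

\begin{lem}\label{lem:key}
The image of $\G_s$ under $(z,a)$ is
\[
\big\{\,\big(10\,\alpha,\ \langle w_2(M),\alpha\rangle\big):\
\alpha\in H_2(M;\Z)\,\big\},
\]
where the second entry is read as a constant function on $H^1(M;\Z_2)$.
\end{lem}
\begin{proof}
\emph{Step 1: a normal form.} Deform $h\in\G_s$, inside $\G_s$, until it is
transverse to the section $-1$ of $\mathbf H_s$. Then $\Sigma:=h^{-1}(-1)$ is a
closed oriented surface with normal bundle $E|_\Sigma$. Identify an open
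tubular neighbourhood $\pi:N\to\Sigma$ with the total space of $E|_\Sigma$,
and identify $E|_N$ with $\pi^*(E|_\Sigma)$. As in the Pontrjagin--Thom
construction, $h$ is homotopic to the section that is given by $\kappa$ on the
fibres of $N$ and by $1$ outside $N$.

Every embedded closed oriented surface arises in this way. Indeed, its normal
bundle and $E|_\Sigma$ are oriented rank three bundles with the same $w_2$,
so they are isomorphic. Every class in $H_2(M;\Z)$ is represented by such a
surface. It therefore suffices to prove
\begin{equation}\label{eq:goal}
z(h)=10\,[\Sigma],\qquad a(h)(\lambda)=\langle w_2(M),[\Sigma]\rangle
\quad\text{for all }\lambda .
\end{equation}
By additivity we may assume that $\Sigma$ is connected.

Choose a complex structure on $\Sigma$ and a Hermitian holomorphic line bundle
$L$ with $\deg L\equiv\langle w_2(M),[\Sigma]\rangle\bmod2$. Take the degree
so large that $L^3$ has a holomorphic section $b$ with simple zeros. Then
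$E|_\Sigma\cong\R\oplus L$. This reduces the structure group over $N$ to
$T:=\mathrm U(1)/{\pm1}$. An element $\zeta$ acts on
$\ImH=\{ti+yj:\ t\in\R,\ y\in\C\}$ by $(t,y)\mapsto(t,\zeta^2y)$, and on
$\Sympl(2)$ by conjugation with $\diag(\zeta,\zeta^3)$. Each $T$-equivariant
map $\ImH\cup\{\infty\}\to\Sympl(2)$ with $\infty\mapsto1$ defines an element
of $\G$ that equals $1$ outside $N$. The map $\varrho\circ\kappa$ defines $h$.

\emph{Step 2: a factorization.} Consider the $T$-equivariant maps
\[
f_1(t,y):=\diag\big(\kappa(ti+yj),\,1\big),\qquad
f_3(t,y):=\diag\big(1,\,\kappa(ti+y^3j)\big).
\]
On the fixed circle $\{y=0\}\cup\{\infty\}$, both $\varrho\circ\kappa$ and the
pointwise product $f_1f_3^3$ equal $\diag(\kappa(ti),\kappa(ti)^3)$. This
circle bounds the disc $\{y\in\R,\ y\geq0\}\cup\{\infty\}$. Since
$\pi_2(\Sympl(2))=0$, the two maps are homotopic on the disc relative to its
boundary. The disc meets every $T$-orbit exactly once, and $T$ acts freely
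away from the fixed circle. So the homotopy extends uniquely to an equivariant
homotopy, which is constant at $\infty$. Consequently
\begin{equation}\label{eq:factor}
[h]=[g_1]\,[g_3]^3\quad\text{in }\pi_0(\G),
\end{equation}
where $g_1$ and $g_3$ are the sections defined by $f_1$ and $f_3$.

\emph{Step 3: the two surfaces.} Let $K_1$ and $K_3$ be the first and the
second coordinate line of $\HH^2$. Over $N$ they give the bundles
\[
\spl(K_1)=\pi^*(\R\oplus L),\qquad \spl(K_3)=\pi^*(\R\oplus L^3).
\]
The section $g_1$ is generic, with $\Sigma_{g_1}=\Sigma$ and $K=K_1$. Let $S$
be the holomorphic square root of $\omega_\Sigma$ corresponding to
$\sigma_{g_1}$.

We deform $g_3$ by replacing $y^3$ with $y^3-\tau\,\pi^*b$, for
$0\le\tau\le1$. At $\tau=1$ the section is generic, with $K=K_3$ and surface
\[
\Sigma'=\{t=0,\ y^3=\pi^*b\}.
\]
This is a smooth complex curve in the total space of $L$, with its complex
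orientation. The projection $\pi:\Sigma'\to\Sigma$ is a threefold cyclic
branched cover. Hence $z(g_3)=3[\Sigma]$, and \eqref{eq:factor} gives
$z(h)=10[\Sigma]$.

\emph{Step 4: the spin structure of $\Sigma'$.} Over $N$, the canonical
structure $TM\sim\spl(K_3)$ is the composition of the canonical structures
$TM\sim\spl(K_1)$ and $\spl(K_1)\sim\spl(K_3)$. So \eqref{eq:spin} describes
the spin structure of $\Sigma'$ through the decomposition
\[
T\Sigma'\ =\ \big(TN-\pi^*(\R\oplus L)\big)\ +\ \pi^*(L-L^3)
\]
of virtual bundles over $\Sigma'$. The first summand is $\pi^*T\Sigma$. It
carries the spin structure $\pi^*\sigma_{g_1}$, by the definition of
$\sigma_{g_1}$ and because $N$ retracts onto $\Sigma$. The second summand
carries its canonical structure. On dual determinants, the decomposition is
the holomorphic adjunction isomorphism
\[
\omega_{\Sigma'}\ \cong\ \pi^*(\omega_\Sigma\otimes L^2)
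\]
defined by the differential of $y^3-\pi^*b$. The spin structure of $\Sigma'$
therefore corresponds to the holomorphic square root $\pi^*(S\otimes L)$.

For the cyclic cover we have
$\pi_*\mathcal O_{\Sigma'}=\mathcal O\oplus L^{-1}\oplus L^{-2}$. Thus
\eqref{eq:arf} gives, mod $2$,
\[
a(g_1)(\lambda)=h^0(S_\lambda),\qquad
a(g_3)(\lambda)=h^0(S_\lambda\otimes L)+h^0(S_\lambda)
+h^0(S_\lambda\otimes L^{-1}),
\]
with all dimensions computed on $\Sigma$. By Riemann--Roch and Serre duality,
\[
h^0(S_\lambda\otimes L)-h^0(S_\lambda\otimes L^{-1})=\deg L .
\]
Hence $a(h)(\lambda)=a(g_1)(\lambda)+3\,a(g_3)(\lambda)\equiv\deg L\bmod2$.
This proves \eqref{eq:goal}.
\end{proof}

\begin{lem}\label{lem:extend}
If $h$ is a section of $\mathbf H_s$ over $M^\circ$, then $h|_{\partial D}$
represents zero in $\pi_4(\Sympl(1))$.
\end{lem}
\begin{proof}
Trivialize $E$ over $D$, and make $h$ and $h|_{\partial D}$ transverse to
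$-1$. The preimage of $-1$ is a compact surface $\Sigma\subset M^\circ$ with
normal bundle $E|_\Sigma$. Its boundary is the framed Pontrjagin link of
$h|_{\partial D}:S^4\to S^3$. The canonical structure $TM=S^2_0(E)\sim E$ gives
$\Sigma$ a spin structure, as in \eqref{eq:spin}. Over $D$ there is only one
relative spin structure $TM\sim E$. So the spin structure induced on
$\partial\Sigma$ is the one given by its framing. Hence the class of
$h|_{\partial D}$ lies in the kernel of the map
$\pi_4(S^3)\to\Omega_1^{\mathrm{fr}}\to\Omega_1^{\Spin}$, which is an
isomorphism.
\end{proof}

\subsection{Counting the orbits}
The map $\mathbf G\to\mathbf X$, $g\mapsto gs$, is a fibre bundle. By homotopy
lifting, if $gs$ is homotopic to $s'$, then $g$ is homotopic to a section $g'$
with $g's=s'$. In particular, the stabilizer of $[s]$ in $\pi_0(\G)$ is the
image of $\G_s$.

\begin{proof}[Proof of Theorem $\ref{thm:count}$]
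\emph{Surjectivity.} Modify $s_0$ on the $3$-cells by a cocycle representing a
given class in $H^3(M;\Z_{10})$. The cocycle condition ensures that the new
section extends over $M^{(4)}$, and hence over $M^\circ$. By
Theorem~\ref{thm:exist} it extends over $M$.

\emph{Stabilizers.} By Lemma~\ref{lem:gauge}, the group $F$ preserves each
fibre of $d$. By Lemma~\ref{lem:key}, the isomorphism $a$ maps the stabilizer
of any $[s]$ in $F$ onto the group of constant functions
\[
\{\langle w_2(M),\alpha\rangle:\ \alpha\in H_2(M;\Z),\ 10\,\alpha=0\}.
\]
Replacing $\alpha$ by $5\alpha$, we see that it suffices to consider classes
with $2\alpha=0$. These are the classes $\beta(x)$, where
$\beta:H_3(M;\Z_2)\to H_2(M;\Z)$ is the Bockstein homomorphism. We have
\[
\langle w_2(M),\beta(x)\rangle=\langle Sq^1w_2(M),x\rangle
=\langle w_3(M),x\rangle .
\]
So every $F$-orbit has $2|H^4(M;\Z_2)|$ elements if $w_3(M)=0$, and
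$|H^4(M;\Z_2)|$ elements otherwise. It remains to show that the fibre of $d$
through any $[s]$ consists of exactly two orbits.

\emph{At most two orbits.} Represent a class in this fibre by a structure $s'$
that equals $s$ over $M^{(3)}$. The elements of $\mathbf G$ that carry $s$ to
$s'$ form a subbundle $\mathbf T$, whose fibres are cosets of
$\varrho(\Sympl(1))$. Over $M^{(3)}$ it has the section $1$. The obstruction
to extending this section over a $4$-cell lies in $\pi_3(\Sympl(1))$. It maps
to zero in $\pi_3(\Sympl(2))$, since $1$ extends as a section of $\mathbf G$.
The map on $\pi_3$ is injective, so the obstruction vanishes. We obtain a
section $g'$ of $\mathbf T$ over $M^\circ$ that equals $1$ over $M^{(3)}$.

Choose a section $u'$ of $\mathbf T$ over $D$. Then $u'^{-1}g'$ is a section
of $\mathbf H_s$ over $\partial D$, and defines a class
$\varepsilon'\in\pi_4(\Sympl(1))=\Z_2$. Let $s''$ be another such structure,
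with data $g''$, $u''$, $\varepsilon''$. If $\varepsilon'=\varepsilon''$, then
$(u''^{-1}g'')(u'^{-1}g')^{-1}$ extends to a section $h$ of $\mathbf H_s$ over
$D$. The sections $g''g'^{-1}$ over $M^\circ$ and $u''hu'^{-1}$ over $D$ agree
on $\partial D$. Together they represent an element of $F$ that carries $s'$
to $s''$. So there are at most two orbits.

\emph{At least two orbits.} Since $\varrho$ is trivial on $\pi_4$, there is a
section $u$ of $\mathbf G$ over $D$ whose restriction to $\partial D$ lies in
$\mathbf H_s$ and generates $\pi_4(\Sympl(1))$. Put $s':=us$ on $D$ and
$s':=s$ on $M^\circ$. Then $d[s']=d[s]$. Suppose that $[s']$ lies in the orbit
of $[s]$. By homotopy lifting, $s'=gs$ for some $g\in\G$. Then $g$ is a section
of $\mathbf H_s$ over $M^\circ$, and $u^{-1}g$ is a section of $\mathbf H_s$
over $D$. Hence $g|_{\partial D}$ is homotopic to $u|_{\partial D}$ in
$\mathbf H_s$, so it generates $\pi_4(\Sympl(1))$. This contradicts
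Lemma~\ref{lem:extend}.
\end{proof}

\begin{exa}
The space $\SU(3)/\SO(3)$ has $w_3\neq0$, and carries exactly $4$ homotopy
classes of $\SO(3)_\ir$ structures. Each of the two $S^3$-bundles over $S^2$
carries $40$. The twisted Stiefel manifold
$(\SO(3)\times\SO(3))/\SO(2)_\ir$ of \cite[Section~4.1]{ABF} is a circle
bundle over $S^2\times S^2$ with fundamental group $\Z_2$. It is spin, and the
Gysin sequence gives $|H^3(M;\Z_{10})|=20$ and $|H^4(M;\Z_2)|=2$. It therefore
carries $160$ homotopy classes.
\end{exa}

\begin{thebibliography}{ABF11}
\bibitem[ABF11]{ABF} I.~Agricola, J.~Becker-Bender, Th.~Friedrich, \emph{On
the topology and the geometry of $\SO(3)$-manifolds}, Ann. Global Anal. Geom.
40 (2011), 67--84. Numbering as in arXiv:1010.0260.
\bibitem[At70]{At70} M.\,F.~Atiyah, \emph{Vector fields on manifolds},
Arbeitsgemeinschaft f\"ur Forschung des Landes Nordrhein-Westfalen, Heft 200,
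Westdeutscher Verlag, 1970.
\bibitem[At71]{At71} M.\,F.~Atiyah, \emph{Riemann surfaces and spin
structures}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 47--62.
\bibitem[AD72]{AD} M.\,F.~Atiyah, J.\,L.~Dupont, \emph{Vector fields with
finite singularities}, Acta Math. 128 (1972), 1--40.
\bibitem[Bo06]{Bo} M.~Bobie\'nski, \emph{The topological obstructions to the
existence of an irreducible $\SO(3)$ structure on a five manifold},
arXiv:math/0601066.
\bibitem[BN07]{BN} M.~Bobie\'nski, P.~Nurowski, \emph{Irreducible $\SO(3)$
geometry in dimension five}, J. Reine Angew. Math. 605 (2007), 51--93.
\bibitem[CCV08]{CCV} M.~\v{C}adek, M.~Crabb, J.~Van\v{z}ura, \emph{Obstruction
theory on $8$-manifolds}, Manuscripta Math. 127 (2008), 167--186.
\bibitem[CV93]{CV} M.~\v{C}adek, J.~Van\v{z}ura, \emph{On the classification of
oriented vector bundles over $5$-complexes}, Czechoslovak Math. J. 43 (1993),
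753--764.
\bibitem[Ko15]{Ko15} P.~Konstantis, \emph{A note on the topology of
irreducible $\SO(3)$-manifolds}. Numbering as in arXiv:1508.06150.
\bibitem[Ko21]{Ko21} P.~Konstantis, \emph{Vector bundles and cohomotopies of
spin $5$-manifolds}, Homology Homotopy Appl. 23 (2021), no.~1;
arXiv:1812.06547.
\bibitem[Kos81]{Kos} U.~Koschorke, \emph{Vector fields and other vector bundle
morphisms -- a singularity approach}, Lecture Notes in Math. 847, Springer,
1981.
\bibitem[LMP69]{LMP} G.~Lusztig, J.~Milnor, F.\,P.~Peterson,
\emph{Semi-characteristics and cobordism}, Topology 8 (1969), 357--359.
\bibitem[St51]{St} N.~Steenrod, \emph{The topology of fibre bundles},
Princeton University Press, 1951.
\bibitem[Th68]{Th} E.~Thomas, \emph{Vector fields on low dimensional
manifolds}, Math. Z. 103 (1968), 85--93.
\end{thebibliography}
\end{document}
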